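\documentclass[12pt, oneside]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Supp}{\operatorname{Supp}}
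\newcommand{\Law}{\operatorname{Law}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\title{Full support for Wick powers of the additive stochastic heat equation and for Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Wick powers $(Z^{:k:})_{k\ge1}$ of the stationary solution of
\[
\partial_t Z=(\Delta-1)Z+\xi\quad\text{on }\T^2
\]
have full joint support in $\prod_{k\ge1}C(\R_+;\cC^{-\alpha})$. More generally, in any dimension, the Wick powers of a nondegenerate Gaussian field with divergent variance have full support in any of the usual spaces in which they converge. We also determine the support of their generating function, the complex Gaussian multiplicative chaos, on the whole subcritical domain. It consists of all holomorphic families of distributions which equal $1$ at the origin and are nonnegative on the real axis. In particular, the support theorem for the real chaos extends from the $L^2$-phase to the $L^1$-phase.
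\vspace{0.5em}\\
\emph{Key words}: Support theorem, Wick powers, Additive stochastic heat equation, Gaussian multiplicative chaos
\end{abstract}

\section{Introduction}
A support theorem describes which configurations a random object approaches with positive probability. The model for such results is the theorem of Stroock and Varadhan \cite{SV72} on diffusions. Ledoux, Qian and Zhang \cite{LQZ02} recovered it by first finding the support of the enhanced noise and then applying a continuous solution map. Chouk and Friz \cite{CF18} carried this scheme over to a singular stochastic partial differential equation (SPDE).

For the dynamic $P(\Phi)_2$ equation
\begin{equation}\label{eq:P}
\partial_t\Phi=(\Delta-1)\Phi-\sum_{k=0}^N a_k\Phi^{:k:}+\xi\quad\text{on }\T^2,
\end{equation}
with $N$ odd, $a_N>0$ and $\xi$ a space-time white noise, the enhanced noise consists of the Wick powers $Z^{:k:}$ of the solution of the linear equation \cite{DD03}. Tsatsoulis and Weber \cite{TW18} described the support of the first three powers. Matsuda \cite{Mat20} treated all of them and proved that the support of $(Z^{:k:})_{k\ge0}$ is the closure of
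\begin{equation}\label{eq:old}
\{(H_k(h,R))_{k\ge0}\mid h\in\cH,\ R\ge0\},
\end{equation}
where $H_k$ is the Hermite polynomial and $\cH$ is the Cameron--Martin space. Hairer and Sch\"onbauer \cite{HS22} obtained a support theorem for a general class of singular SPDEs, again in terms of a closure taken over controls and renormalization constants. A description of this kind is used, for instance, in the recent work \cite{BPZ26} on the $\Phi^4_2$ equation.

An element of \eqref{eq:old} is determined by one function and one number. The results above do not say which relations between its components survive in the closure. Our aim is to show that none does:
\[
\Supp\{\Law((Z^{:k:})_{k\ge1})\}=\prod_{k\ge1}C(\R_+;\cC^{-\alpha}).
\]
See Theorem \ref{thm:main}. Thus the Wick powers act as independent controls in \eqref{eq:P}, which allows us to steer $N-1$ solutions with a single noise (Corollary \ref{cor:points}). The phenomenon is not tied to the dimension, to logarithmic correlations or to H\"older norms. Theorem \ref{thm:general} establishes it for nondegenerate Gaussian fields with divergent variance, under any seminorms which are stable under multiplication by smooth functions and in which the Wick powers converge. For stationary fields, divergence of the variance is also necessary.

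As in \cite{CF18,TW18,HS22,Mat20}, we shift the field by a random function which cancels its low modes and oscillates rapidly. Our oscillations are small multiples of the field itself. The errors they create are conditional expectations of quantities already known to be small, so that no rate of convergence is needed. We then free the Wick powers one at a time, by an induction reminiscent of saturation arguments in control theory \cite{AS05}.

In the last part we turn to the generating function $M(\gamma)={:}e^{\gamma X}{:}$ of the Wick powers. For the massive Gaussian free field and one real $\gamma$ with $\gamma^2<8\pi$, its support was found in \cite{Mat20}, where the range $\gamma^2<16\pi$ was left open. For one imaginary $\gamma$ and general log-correlated fields, Aru, Jego and Junnila \cite[Proposition 2]{AJJ24} showed that the chaos multiplied by a given bounded function can come arbitrarily close to $1$ in a negative Sobolev norm; they also separate the low modes from an independent tail. We determine the support of the whole random holomorphic function $\gamma\mapsto M(\gamma)$ on the subcritical complex domain, both at fixed time and in space-time (Theorems \ref{thm:gmc} and \ref{thm:gmc-concrete}). This settles the question of \cite{Mat20} and gives joint support theorems for Wick powers, real chaos and complex chaos. The boundary of the domain, and in particular critical chaos, is not treated.

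\subsection{Outline}
Section \ref{sec:prelim} fixes the function spaces and the class of Gaussian fields. Section \ref{sec:wick} opens with the main theorem and its general form. Three lemmas are proved in \ref{sub:lemmas}, the theorems in \ref{sub:proof}, and the complex version in \ref{sub:complex}. Section \ref{sec:gmc} deals with multiplicative chaos, and Appendix \ref{sec:app} contains the convergence estimates used there.

\subsection{Notations}
\begin{enumerate}[(i)]
\item $\T^d=\R^d/\Z^d$, $\R_+=[0,\infty)$, and $\lambda_\nu=1+4\pi^2|\nu|^2$ for $\nu\in\Z^2$.
\item $\Supp\{\Law(Y)\}$ is the set of points each of whose neighborhoods contains $Y$ with positive probability.
\item $\Delta_j$, $j\ge-1$, are the Littlewood--Paley blocks. The Besov space $\B^s_{p,r}$ is the completion of $C^\infty(\T^2)$ under the Besov norm, and $\cC^s=\B^s_{\infty,\infty}$. Sobolev spaces are denoted by $\cH^s$.
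\item $\zeta$ is a standard real Gaussian variable, and $p'=p/(p-1)$.
\item $a\lesssim b$ means $a\le Cb$ with a constant independent of the running indices.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}
\subsection{Admissible seminorms}
Let $S$ be a smooth manifold and let $\A=C^\infty(S;\R)$, with its Fr\'echet topology.

\begin{definition}
A seminorm $\norm{\cdot}$ on a unital Fr\'echet algebra is \emph{admissible} if there is a continuous seminorm $q$ such that $\norm{fg}\le q(f)\norm{g}$ for all $f,g$.
\end{definition}

An admissible seminorm is continuous, and multiplication extends continuously to its (Hausdorff) completion. We use the same symbol for a function and for its image in the completion. Localized Besov, Sobolev and parabolic H\"older norms are admissible on $\A$; see \cite[Chapter 2]{BCD11} for the product estimates. For $S=\R\times\T^2$, the basic example is $\sup_{0\le t\le T}\norm{f(t)}_{\cC^{-\alpha}}$, with completion $C([0,T];\cC^{-\alpha})$.

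\subsection{Gaussian fields and Hermite polynomials}
The Hermite polynomials are given by
\[
e^{\gamma x-\gamma^2R/2}=\sum_{k\ge0}\frac{\gamma^k}{k!}H_k(x,R).
\]

\begin{definition}
A \emph{Gaussian field} on $S$ is a sequence $X=(X_n)_{n\ge1}$ of partial sums of independent centered Gaussian random elements of $\A$. We put
\[
\cR_n(x)=\E[X_n(x)^2],\qquad X_n^{:k:}=H_k(X_n,\cR_n),\qquad V_n=\Supp\{\Law(X_n)\}\subset\A.
\]
The field is \emph{nondegenerate} if $\bigcup_nV_n$ is dense in $\A$. It is \emph{divergent} if $\cR_n>0$ for large $n$ and $\cR_n^{-1/2}\to0$ in $\A$.
\end{definition}

The $V_n$ are closed linear subspaces \cite[Theorem 3.6.1]{Bog98}, and they increase with $n$. A field is divergent if, for some constants $c_n\to\infty$, the functions $\cR_n/c_n$ converge in $\A$ to a positive function.

Suppose that $S=\R^a\times\T^b$. A stationary centered Gaussian distribution with spectral measure $\sigma$ defines a Gaussian field in the above sense: let $X_n$ be its part with frequencies in $\Gamma_n$, where $\Gamma_n$ are bounded symmetric sets increasing to $\R^a\times\Z^b$. Then $\cR_n=\sigma(\Gamma_n)$, so the field is divergent exactly when $\sigma$ has infinite mass.

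If $\sigma$ has full support, this field is nondegenerate. Indeed, let $u$ be a compactly supported distribution which annihilates every $V_n$. Then $\int_{\Gamma_n}|\hat u|^2d\sigma=\E[u(X_n)^2]=0$ for all $n$, so $u=0$, and the Hahn--Banach theorem applies.

\subsection{Additive stochastic heat equation}\label{sub:she}
Fix $\alpha>0$. Let $Z$ be the stationary solution of $\partial_tZ=(\Delta-1)Z+\xi$ on $\R\times\T^2$. Its Wick powers $Z^{:k:}$ are defined by multiple Wiener integrals, and they belong to $L^2(\P;C([0,T];\cC^{-\alpha}))$ for every $T$ \cite[Theorem 2.1]{TW18}. The spectral measure of $Z$ is
\begin{equation}\label{eq:spectral}
\frac{d\omega}{4\pi^2\omega^2+\lambda_\nu^2},\qquad(\omega,\nu)\in\R\times\Z^2.
\end{equation}
It has full support and total mass $\sum_\nu(2\lambda_\nu)^{-1}=\infty$. Taking $\Gamma_n=\{|\omega|\le4^n,\ |\nu|\le2^n\}$, we obtain a nondegenerate divergent field $(Z_n)$.

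\begin{lemma}\label{lem:mart}
We have $Z_n^{:k:}\to Z^{:k:}$ in $L^1(\P;C([0,T];\cC^{-\alpha}))$ for all $k$ and $T$.
\end{lemma}
\begin{proof}
Let $\mathcal F_n$ be generated by the variables $\xi(u)$ with $\hat u$ supported in $\Gamma_n$. Conditioning a multiple Wiener integral on $\mathcal F_n$ projects its kernel onto these frequencies in each variable \cite[Chapters 4 and 7]{Jan97}. Testing at fixed times against smooth functions, we get $\E[Z^{:k:}\mid\mathcal F_n]=Z_n^{:k:}$. The claim follows from the convergence theorem for closed martingales, which holds in every Banach space.
\end{proof}

\section{Support theorem: Wick powers}\label{sec:wick}
We give $C(\R_+;\cC^{-\alpha})$ the topology of locally uniform convergence, and products the product topology. Our main theorem is the following.

\begin{theorem}\label{thm:main}
For every $\alpha>0$,
\[
\Supp\{\Law((Z^{:k:})_{k\ge1})\}=\prod_{k\ge1}C(\R_+;\cC^{-\alpha}).
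\]
\end{theorem}

It is a special case of the next statement.

\begin{theorem}\label{thm:general}
Let $X$ be a nondegenerate divergent Gaussian field on $S$. Let $\norm{\cdot}_1,\dots,\norm{\cdot}_N$ be admissible seminorms on $\A$ with $\norm{\cdot}_{k+1}\lesssim\norm{\cdot}_k$, and let $B_1,\dots,B_N$ be the completions. Assume that $X_n^{:k:}\to X^{:k:}$ in $L^1(\P;B_k)$ for $k=1,\dots,N$. Then
\[
\Supp\{\Law(X^{:1:},\dots,X^{:N:})\}=B_1\times\dots\times B_N.
\]
\end{theorem}

\begin{remark}
If $X$ is stationary with finite spectral mass $\cR$, then $X^{:2:}\ge-\cR$. Hence, for $N\ge2$ and stationary fields whose spectral measure has full support, the Wick powers have full support in spaces of distributions as above if and only if the variance is infinite.
\end{remark}

\begin{remark}
The theorem applies to polynomially singular fields. For example, the first three Wick powers of the stochastic heat equation on $\T^3$ exist in the local parabolic H\"older spaces of exponents $-k/2-\epsilon$, $k=1,2,3$ \cite[Section 10]{Hai14}. By the argument of Lemma \ref{lem:mart}, their joint support is the product of the closures of the smooth functions in these spaces.
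\end{remark}

Before the proofs we give an application to \eqref{eq:P}. Let $N\ge3$, let $\alpha$ be small, and denote by $\Phi^x$ the solution started from $x\in C^\infty(\T^2)$. We use the pathwise solution theory \cite[Sections 2 and 3]{TW18} in the following form. The value $\Phi^x(T)\in\cC^{-\alpha}$ is a continuous function of $(Z^{:k:})_{k=1}^N\in C([0,T];\cC^{-\alpha})^N$. At a smooth input $(z_k)$ with $z_1=0$, this function equals $u(T)$, where $z_0=1$ and
\begin{equation}\label{eq:control}
\partial_tu=(\Delta-1)u-\sum_{l=0}^Nc_lu^l,\qquad u(0)=x,\qquad c_l=\sum_{k=l}^Na_k\binom klz_{k-l}.
\end{equation}

\begin{corollary}\label{cor:points}
Let $x_1<\dots<x_{N-1}$ and $y_1<\dots<y_{N-1}$ be smooth functions on $\T^2$. For all $T,\epsilon>0$, the solutions driven by the same noise satisfy
\[
\P\Big(\max_{i}\norm{\Phi^{x_i}(T)-y_i}_{\cC^{-\alpha}}<\epsilon\Big)>0.
\]
\end{corollary}
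\begin{proof}
Put $u_i(t)=(1-t/T)x_i+(t/T)y_i$, $c_N=a_N$ and $c_{N-1}=a_{N-1}$. The requirement that all $u_i$ solve the equation in \eqref{eq:control} is a Vandermonde system for $c_0,\dots,c_{N-2}$. It has a smooth solution on $[0,T]\times\T^2$ because $u_1<\dots<u_{N-1}$. The triangular relations in \eqref{eq:control} then determine smooth $z_2,\dots,z_N$. By Theorem \ref{thm:main}, $(0,z_2,\dots,z_N)$ is in the support of the Wick powers, and we conclude by continuity.
\end{proof}

\subsection{Technical lemmas}\label{sub:lemmas}
We work with generating functions. Let $\cE$ be the real Fr\'echet algebra of smooth functions $F(\gamma,x)$ on $\C\times S$ which are holomorphic in $\gamma$ and real for real $\gamma$, with the $C^\infty$ topology. For $F\in\cE$ and $\theta\in\A$ we set $F^\theta(\gamma,x)=F(\theta(x)\gamma,x)$. Given a Gaussian field $X$ and $n\le m$, we write
\[
M_n=e^{\gamma X_n-\gamma^2\cR_n/2},\qquad X_{n,m}=X_m-X_n,\qquad M_{n,m}=M_m/M_n.
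\]
By Fernique's theorem, continuous seminorms of these random elements of $\cE$ have all moments.

Throughout this subsection, $\tn{\cdot}$ is an admissible seminorm on $\cE$, with completion $E$.

\begin{lemma}\label{lem:jensen}
For $n\le m\le l$ and constants $0\le a,b\le c$,
\[
\E\tn{M_{n,m}^aM_{m,l}^b-1}\le\E\tn{M_l^c-M_n^c}.
\]
\end{lemma}
\begin{proof}
Let $\tilde X$ be an independent copy of $X$, and put $\tilde a=\sqrt{c^2-a^2}$ and $\tilde b=\sqrt{c^2-b^2}$. The triple $(cX_n,cX_{n,m},cX_{m,l})$ has the law of
\[
(c\tilde X_n,\ aX_{n,m}+\tilde a\tilde X_{n,m},\ bX_{m,l}+\tilde b\tilde X_{m,l}).
\]
Therefore $M_l^c-M_n^c$ has the law of
\[
\tilde M_n^c\big(M_{n,m}^aM_{m,l}^b\tilde M_{n,m}^{\tilde a}\tilde M_{m,l}^{\tilde b}-1\big).
\]
The three factors built from $\tilde X$ are independent and have mean $1$. So the conditional expectation given $X$ is $M_{n,m}^aM_{m,l}^b-1$, and Jensen's inequality gives the result.
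\end{proof}

In the next two lemmas we assume that $X$ is nondegenerate and divergent and that $M_n\to M$ in $L^1(\P;E)$. We set $\Sigma=\Supp\{\Law(M)\}\subset E$.

\begin{lemma}\label{lem:shift}
We have $e^{\gamma h}\Sigma\subset\Sigma$ for every $h\in\A$.
\end{lemma}
\begin{proof}
The variable $M_n^{-1}M=\lim_lM_{n,l}$ is independent of $X_n$. Let $\Sigma_n$ be the support of its law. Since $M=M_n\cdot M_n^{-1}M$ and multiplication is continuous, $\Sigma$ is the closure of
\[
\{e^{\gamma v-\gamma^2\cR_n/2}F\mid v\in V_n,\ F\in\Sigma_n\}.
\]
As $V_n$ is a linear space, the claim holds for $h\in V_n$. It extends to all $h\in\A$ because $\bigcup_nV_n$ is dense and $\Sigma$ is closed.
\end{proof}

The next lemma removes the low modes and compensates for the lost variance by slightly amplifying a long band of higher modes.

\begin{lemma}\label{lem:key}
Let $R\in\R$ and put $\theta_{n,m}=1+(\cR_n-R)/(2\cR_m)\in\A$. If
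\begin{equation}\label{eq:cond}
\lim_{n\to\infty}\limsup_{m\to\infty}\,\sup_{l\ge m}\E\tn{M_{n,m}^{\theta_{n,m}}M_{m,l}-1}=0,
\end{equation}
then $e^{\gamma h-\gamma^2R/2}\in\Sigma$ for every $h\in\A$.
\end{lemma}
\begin{proof}
Fix $n$ and write $\theta=\theta_{n,m}$. Define
\[
\rho_m=\cR_m-\theta^2(\cR_m-\cR_n)=R+(\theta^2-1)\cR_n-\frac{(\cR_n-R)^2}{4\cR_m}.
\]
Since $X$ is divergent, $\theta\to1$ and $\rho_m\to R$ in $\A$ as $m\to\infty$. The random function $g=\theta X_{n,m}-X_m$ belongs to $\A$, and for $l\ge m$,
\[
e^{\gamma g}M_l=e^{-\gamma^2\rho_m/2}M_{n,m}^\theta M_{m,l}.
\]
Almost surely $M\in\Sigma$, and then $e^{\gamma g}M\in\Sigma$ by Lemma \ref{lem:shift}. Letting $l\to\infty$ along an almost surely convergent subsequence and using Fatou's lemma, we obtain
\[
\operatorname{dist}(e^{-\gamma^2\rho_m/2},\Sigma)\le q(e^{-\gamma^2\rho_m/2})\sup_{l\ge m}\E\tn{M_{n,m}^\theta M_{m,l}-1},
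\]
where $q$ is the seminorm in the definition of admissibility. Now let $m\to\infty$ and then $n\to\infty$. This gives $e^{-\gamma^2R/2}\in\Sigma$, and Lemma \ref{lem:shift} finishes the proof.
\end{proof}

\subsection{Proof of the main theorem}\label{sub:proof}
\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $\norm{\cdot}_0=\norm{\cdot}_1$, $B_0=B_1$ and
\[
\tn F=\sum_{k=0}^N\norm{\partial_\gamma^kF(0)}_k.
\]
By the Leibniz rule and the ordering of the seminorms, $\tn\cdot$ is admissible on $\cE$. Its completion is $B_0\times\dots\times B_N$, and $M_n$ converges in $L^1$ to $M=(1,X^{:1:},\dots,X^{:N:})$.

\emph{STEP 1.} We verify \eqref{eq:cond} for every $R\in\R$. For $1\le k\le N$ and $\theta\in\A$,
\[
\partial_\gamma^k(M_{n,m}^\theta M_{m,l})(0)=\sum_{j=0}^k\theta^jW_{k,j},
\]
where
\[
W_{k,j}=\binom kj\,\partial^j_\gamma M_{n,m}(0)\,\partial_\gamma^{k-j}M_{m,l}(0).
\]
Set $\epsilon_n=\sup_{l\ge n}\E\tn{M_l-M_n}$, which tends to $0$. Lemma \ref{lem:jensen} with $b=c=1$ gives $\E\norm{\sum_ja^jW_{k,j}}_k\le\epsilon_n$ for every constant $a\in[0,1]$. Taking $a=0,1/k,\dots,1$ and inverting the Vandermonde matrix, we get $\E\norm{W_{k,j}}_k\le C_N\epsilon_n$, uniformly in $m$ and $l$. Since $\theta_{n,m}\to1$ in $\A$ as $m\to\infty$, admissibility shows that the $\limsup$ in \eqref{eq:cond} is at most a constant times $\epsilon_n$. The constant does not depend on $n$, so \eqref{eq:cond} holds.

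\emph{STEP 2.} Let $\cP_k=\{\sum_{j=1}^kf_j\gamma^j\mid f_j\in\A\}$ and $Y_m=\cR_m^{-1/2}X_m$. We claim that for every $k$ and $Q\in\cP_k$,
\begin{equation}\label{eq:average}
\lim_{m\to\infty}\E\tn{e^{QY_m-Q^2/2}-1}=0.
\end{equation}
Indeed, $e^{QY_m-Q^2/2}=\sum_jQ^j\cR_m^{-j/2}X_m^{:j:}/j!$. Since $Q(0)=0$, for $1\le i\le N$ the $i$th derivative at $\gamma=0$ is
\[
\sum_{j=1}^i\frac1{j!}\,\partial_\gamma^i(Q^j)(0)\,\cR_m^{-j/2}X_m^{:j:}.
\]
Here $\E\norm{X_m^{:j:}}_i\lesssim\E\norm{X_m^{:j:}}_j$ is bounded in $m$, while the deterministic factor tends to $0$ in $\A$. This proves \eqref{eq:average}.

\emph{STEP 3.} We show by induction on $k\ge1$ that
\begin{equation}\label{eq:induction}
e^{P-\gamma^2R/2}\in\Sigma\quad\text{for all }P\in\cP_k\text{ and }R\in\R.
\end{equation}
The case $k=1$ is Lemma \ref{lem:key} together with STEP 1. Assume \eqref{eq:induction} for some $k$. Take $P\in\cP_k$, $R\in\R$, $f\in\A$ and $\delta>0$, and set
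\[
Q=\delta^{-1}\gamma+\delta f\gamma^k\in\cP_k,\qquad\text{so that}\qquad\frac{Q^2}2=\frac{\gamma^2}{2\delta^2}+f\gamma^{k+1}+\frac{\delta^2f^2\gamma^{2k}}2.
\]
For every outcome, $P+QY_m\in\cP_k$. Hence $\Sigma$ contains
\[
e^{P+QY_m-\gamma^2(R+\delta^{-2})/2}=e^{P+f\gamma^{k+1}-\gamma^2R/2+\delta^2f^2\gamma^{2k}/2}\;e^{QY_m-Q^2/2}.
\]
Let $m\to\infty$. By \eqref{eq:average}, the first factor on the right belongs to $\Sigma$. Letting $\delta\to0$ gives \eqref{eq:induction} for $k+1$.

\emph{STEP 4.} Given $z_1,\dots,z_N\in\A$, let $P\in\cP_N$ be the Taylor polynomial at $\gamma=0$ of $\log(1+\sum_{k=1}^Nz_k\gamma^k/k!)$. The image of $e^P$ in $E$ is $(1,z_1,\dots,z_N)$, and it lies in $\Sigma$ by \eqref{eq:induction}. Since $\A$ is dense in each $B_k$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A basic open set involves only finitely many Wick powers on a bounded interval $[0,T]$. Apply Lemma \ref{lem:mart} and Theorem \ref{thm:general}, with every $\norm{f}_k$ equal to $\sup_{0\le t\le T}\norm{f(t)}_{\cC^{-\alpha}}$.
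\end{proof}

\subsection{Complex version}\label{sub:complex}
Let $\Re\mu>0$, and let $Z_\C$ be the stationary solution of $\partial_tZ_\C=\mu(\Delta-1)Z_\C+\xi_\C$ on $\T^2$, where $\xi_\C$ is a complex white noise. Its Wick powers $Z_\C^{:k,l:}\in L^2(\P;C([0,T];\cC^{-\alpha}))$ are associated with the generating function $e^{sz+t\bar z-stR}$; see \cite[Section 3.3]{Mat20}, where their support is described as a closure analogous to \eqref{eq:old}.

\begin{theorem}
The support of $(Z_\C^{:k,l:})_{k,l\ge0}$ consists of all families $(z_{k,l})$ of complex-valued elements of $C(\R_+;\cC^{-\alpha})$ with $z_{0,0}=1$ and $z_{l,k}=\overline{z_{k,l}}$.
\end{theorem}
\begin{proof}
The spectral truncations of $(\Re Z_\C,\Im Z_\C)$ form an $\A^2$-valued Gaussian field whose covariance matrix at a point is a multiple of the identity. The arguments of Section \ref{sec:prelim} show that this field is nondegenerate and divergent and that its Wick powers converge. Substituting $\gamma=(s+t,i(s-t))$ in the generating function, we see that the real Wick monomials are related to the $Z_\C^{:k,l:}$ by an invertible linear change of variables in each degree. It therefore suffices to prove Theorem \ref{thm:general} for such vector fields.

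To do so, take $\gamma\in\C^2$, read $\gamma X_n$, $\gamma h$, $\gamma^2$, $QY_m$ and $Q^2$ as bilinear dot products, and use $\tn F=\sum_{|\kappa|\le N}\norm{\partial^\kappa_\gamma F(0)}_{|\kappa|}$. The three lemmas and STEPS 1, 2 and 4 are unchanged, with $W_{\kappa,j}$ the coefficient of $\theta^j$ in the derivative $\partial^\kappa_\gamma$. In STEP 3, write a homogeneous polynomial of degree $k+1$ with coefficients in $\A$ as $\gamma\cdot G$, with $G$ homogeneous of degree $k$, and take $Q=\delta^{-1}\gamma+\delta G$.
\end{proof}

\section{Support theorem: Gaussian multiplicative chaos}\label{sec:gmc}
In this section $S=\R^a\times\T^b$. We denote by $J_i$ the convolution with a nonnegative compactly supported mollifier at scale $1/i$.

\begin{definition}
A complex Fr\'echet space $B$ is \emph{regular} if
\begin{enumerate}[(i)]
\item $C(S;\C)\subset B\subset\mathcal D'(S)$ with continuous inclusions;
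\item its topology is generated by seminorms which are admissible on $C^\infty(S;\C)$;
\item $J_if\to f$ in $B$ for every $f\in B$.
\end{enumerate}
\end{definition}

Examples are $\B^{-s}_{p,r}$ and $\cH^{-s}_{\mathrm{loc}}(\R\times\T^2)$ for $s>0$.

Let $U\subset\C$ be open, star-shaped with respect to $0$ and invariant under conjugation. Let $\cO(U;B)$ be the space of holomorphic maps $U\to B$, with locally uniform convergence, and set
\[
\cO_+(U;B)=\{F\in\cO(U;B)\mid F(0)=1,\ F(\gamma)\ge0\text{ for all }\gamma\in U\cap\R\}.
\]
We first show that positivity on the real axis is the only obstruction to being approximately a Laplace transform divided by a Gaussian.

\begin{lemma}\label{lem:laplace}
Let $f\in\cO_+(U;\C)$, let $K\subset U$ be compact and let $\epsilon>0$. For every sufficiently large $R$, and then every sufficiently large $A$, there is a continuous probability density $w>0$ on $[-A,A]$ such that
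\[
\sup_{\gamma\in K}\Big|f(\gamma)-e^{-\gamma^2R/2}\int_{-A}^Ae^{\gamma y}w(y)\,dy\Big|<\epsilon.
\]
\end{lemma}
\begin{proof}
We may assume that $K$ is star-shaped and invariant under conjugation. Replacing $f$ by $(1-\delta)f+\delta$, we may also assume that $f>0$ on $U\cap\R$. Choose $r>r'>\max_K|\gamma|$, and extend $f|_K$ continuously to $K\cup[-r,r]$ so that it is positive on $[-r,r]$. This compact set is star-shaped, so its complement is connected, and it has the same interior as $K$. By Mergelyan's theorem \cite[Theorem 20.5]{Rud87}, the extension is a uniform limit of polynomials.

Since $f(\bar\gamma)=\overline{f(\gamma)}$, we can symmetrize these polynomials and adjust their constant terms. We obtain a real polynomial which is close to $f$ on $K$, is positive on $[-r,r]$ and equals $1$ at $0$. Adding $(\gamma/r')^{2j}$ with $j$ large, we get a polynomial $Q$ of degree $2j$ such that
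\[
Q(0)=1,\qquad\sup_K|Q-f|<\epsilon/2,\qquad Q(u)\ge c(1+u^{2j})\quad(u\in\R)
\]
for some $c>0$.

The polynomials $Q_R=e^{-\partial^2/(2R)}Q$ have degree $2j$, and their coefficients converge to those of $Q$ as $R\to\infty$. Hence $Q_R>0$ on $\R$ for large $R$. Applying the heat semigroup, we find, first for real and then for all $\gamma$,
\[
Q(\gamma)=\E[Q_R(\gamma+R^{-1/2}\zeta)]=e^{-\gamma^2R/2}\int_\R e^{\gamma y}\,Q_R(y/R)\frac{e^{-y^2/(2R)}}{\sqrt{2\pi R}}\,dy.
\]
The weight in the last integral is positive, and it has mass $Q(0)=1$. It remains to restrict it to $[-A,A]$ and to normalize.
\end{proof}

\begin{theorem}\label{thm:gmc}
Let $X$ be a nondegenerate Gaussian field whose variances $\cR_n$ are constants tending to infinity, and let $B$ be regular. Assume that there is a random $M\in\cO(U;B)$ such that
\begin{equation}\label{eq:conv}
\lim_{n\to\infty}\E\sup_{\gamma\in K}\norm{M_n(\gamma)-M(\gamma)}=0
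\end{equation}
for every compact $K\subset U$ and every continuous seminorm on $B$. Then
\[
\Supp\{\Law(M)\}=\cO_+(U;B).
\]
\end{theorem}
\begin{proof}
The set $\cO_+(U;B)$ is closed and contains every $M_n$, which gives one inclusion.

For the other, fix a compact $K\subset U$ and a continuous admissible seminorm $\norm\cdot$ on $B$, with completion $\bar B$. Finite sums of admissible seminorms are admissible, so it suffices to work with one at a time. By regularity there is a compact $L\subset S$ with
\begin{equation}\label{eq:sup}
\norm g\lesssim\sup_L|g|\qquad(g\in C(S;\C)).
\end{equation}
The seminorm $\tn F=\sup_{\gamma\in K}\norm{F(\gamma)}$ is admissible on $\cE$, and we view its completion $E$ as a closed subspace of $C(K;\bar B)$. With $\Sigma$ as in Section \ref{sub:lemmas}, we have to show that the restriction to $K$ of every $F\in\cO_+(U;B)$ belongs to $\Sigma$.

\emph{STEP 1.} Choose $c_0>1$ such that $K'=\{c\gamma\mid 1\le c\le c_0,\ \gamma\in K\}\subset U$. Fix $R\in\R$. For large $n$ and then large $m$, the constant $\theta=\theta_{n,m}$ lies in $[1,c_0]$. Lemma \ref{lem:jensen} with $a=c=\theta$ and $b=1$ gives
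\[
\E\tn{M_{n,m}^\theta M_{m,l}-1}\le\E\sup_{\gamma\in K'}\norm{M_l(\gamma)-M_n(\gamma)}.
\]
So \eqref{eq:cond} follows from \eqref{eq:conv}. By Lemma \ref{lem:key} and \eqref{eq:sup},
\begin{equation}\label{eq:cont}
e^{\gamma h-\gamma^2R/2}\in\Sigma\quad\text{for all }h\in C(S;\R)\text{ and }R\in\R.
\end{equation}

\emph{STEP 2.} Let $Y_m=\cR_m^{-1/2}X_m$. We claim that if $\Psi(\gamma,x,y)$ is continuous on $K\times S\times\R$ and $2\pi$-periodic in $y$, then
\begin{equation}\label{eq:young}
\Psi(\gamma,\cdot,Y_m(\cdot))\to\E[\Psi(\gamma,\cdot,\zeta)]\quad\text{in }C(K;\bar B)\text{, in probability.}
\end{equation}
By \eqref{eq:sup} and the Stone--Weierstrass theorem, we may assume that $\Psi=u(\gamma)g(x)e^{ijy}$ with $g$ smooth and $j\in\Z$. In this case \eqref{eq:young} follows from \eqref{eq:conv} near $\gamma=0$, because
\[
e^{ijY_m}=e^{-j^2/2}M_m(ij\cR_m^{-1/2})\to e^{-j^2/2}M(0)=\E[e^{ij\zeta}].
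\]

Now let $w>0$ be continuous on $S\times[-A,A]$, with each $w(x,\cdot)$ a probability density. Its quantile function $\kappa\colon S\times[0,1]\to[-A,A]$ is jointly continuous. Let $\beta$ be the distribution function of $\cos\zeta$, which is continuous, and put $\psi(x,y)=\kappa(x,\beta(\cos y))$. Then $\psi$ is continuous and periodic in $y$, and $\psi(x,\zeta)$ has density $w(x,\cdot)$. We apply \eqref{eq:cont} with $h=\psi(\cdot,Y_m(\cdot))$ and let $m\to\infty$. By \eqref{eq:young},
\begin{equation}\label{eq:mixture}
e^{-\gamma^2R/2}\int_{-A}^Ae^{\gamma y}w(\cdot,y)\,dy\in\Sigma.
\end{equation}

\emph{STEP 3.} Let $F\in\cO_+(U;B)$. By the Banach--Steinhaus theorem, $J_iF\to F$ uniformly on $K$. So we may assume that $F$ is a continuous function on $U\times S$ with $F(\cdot,x)\in\cO_+(U;\C)$ for each $x$. Given $\epsilon>0$, choose a finite partition of unity $(\phi_j)$ on $S$ and points $x_j$ such that
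\[
\sup_{K\times L}\Big|F(\gamma,x)-\sum_j\phi_j(x)F(\gamma,x_j)\Big|<\epsilon.
\]
Apply Lemma \ref{lem:laplace} to the finitely many functions $F(\cdot,x_j)$, with common $R$ and $A$, and call the densities $w_j$. For $w(x,y)=\sum_j\phi_j(x)w_j(y)$, the function in \eqref{eq:mixture} is within $2\epsilon$ of $F$ on $K\times L$. By \eqref{eq:sup}, we conclude that $F|_K\in\Sigma$.
\end{proof}

We now specialize to the stochastic heat equation and to the massive Gaussian free field $Z(0)$. The latter has spectral weights $(2\lambda_\nu)^{-1}$, and we truncate it at $|\nu|\le2^n$. For $D\in\{2,4\}$, let $\Lambda_D$ be the interior of the convex hull of
\[
\{|\gamma|\le\sqrt{4\pi D}\}\cup\{\pm\sqrt{8\pi D}\}.
\]
This is the eye-shaped subcritical domain of complex chaos in dimension $D$ \cite{JSW19,Lac22}, in our normalization. We also put
\[
s_p(\gamma)=\frac{(p-1)(\Re\gamma)^2+(\Im\gamma)^2}{8\pi},\qquad U_{p,s}=\{\gamma\in\C\mid s_p(\gamma)<s\}.
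\]

\begin{theorem}\label{thm:gmc-concrete}
The chaos $M$ exists in $\cO(U;B)$, and $\Supp\{\Law(M)\}=\cO_+(U;B)$, in each of the following cases:
\begin{enumerate}[(i)]
\item $X=Z(0)$, $U=\Lambda_2$ and $B=\cC^{-2}$;
\item $X=Z(0)$, $U=U_{p,s}$ and $B=\B^{-s}_{p,p}$, where $1<p\le2$ and $0<s<2/p'$;
\item $X=Z$, $U=\Lambda_4$ and $B=\cH^{-3}_{\mathrm{loc}}(\R\times\T^2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Theorem \ref{thm:gmc} with Proposition \ref{prop:exist} below.
\end{proof}

Let $B_\R$ and $B_+$ denote the sets of real and of nonnegative elements of $B$.

\begin{corollary}\label{cor:joint}
In the setting of Theorem \ref{thm:gmc}, let $\gamma_1,\dots,\gamma_n\in U$ be distinct. Suppose that the first $m$ of them are real and nonzero and that the others have positive imaginary part. Then, for every $N\ge0$,
\[
\Supp\{\Law(X^{:1:},\dots,X^{:N:},M(\gamma_1),\dots,M(\gamma_n))\}=B_\R^N\times B_+^m\times B^{n-m}.
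\]
\end{corollary}
\begin{proof}
We have $X^{:k:}=\partial_\gamma^kM(0)$. So the support is the closure of the image of $\cO_+(U;B)$ under a continuous linear map. It is convex and is contained in the right-hand side.

Take $z_k\in\A$ and smooth functions $g_1,\dots,g_n$, the first $m$ of them real. Hermite interpolation at $0$, $\gamma_j$ and $\bar\gamma_j$ gives a polynomial $P$ with coefficients in $\A$ such that $P(0)=0$, $\partial_\gamma^ke^P(0)=z_k$ for $1\le k\le N$, and $P(\gamma_j)=g_j$. Since $e^P\in\cO_+(U;B)$, the point $(z_1,\dots,z_N,e^{g_1},\dots,e^{g_n})$ is in the support.

Smooth strictly positive functions are dense in $B_+$. Bounded smooth functions are dense in $B$, and such a function $f$ is the average of $f+C$ and $f-C$, which have smooth logarithms when $C>\sup|f|$. The result follows by convexity.
\end{proof}

\begin{remark}
Let $X=Z(0)$ and let $\gamma$ be real with $0<\gamma^2<16\pi$. Choose $p\in(1,2]$ with $p<16\pi/\gamma^2$, and then $s$ with $(p-1)\gamma^2/(8\pi)<s<2/p'$. Corollary \ref{cor:joint} gives
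\[
\Supp\{\Law({:}e^{\gamma X}{:})\}=\{f\in\B^{-s}_{p,p}\mid f\ge0\}.
\]
The case $p=2$ is \cite[Theorem 4.1]{Mat20}, and the general case answers the question in \cite[Remark 4.1]{Mat20}. For every nonreal $\gamma\in\Lambda_2$, the support of $M(\gamma)$ is all of $\cC^{-2}$. For nonzero imaginary $\gamma$, case (iii) gives full support for the exponential noise of the dynamical sine-Gordon equation, as a space-time distribution, in the whole range $|\gamma|^2<16\pi$.
\end{remark}

\appendix
\section{Estimates of the Wick exponential}\label{sec:app}
The existence of subcritical complex chaos is known \cite{JSW19,Lac22,Jeg26}, as are Besov estimates for it \cite{JSV19,HKK20}. We need the convergence \eqref{eq:conv} for spectral truncations and in space-time, so we include a proof. Like the argument in \cite{JSW19}, it bounds martingale increments in $L^p$.

We treat $X=Z(0)$ with $D=2$ and $X=Z$ with $D=4$ together. A \emph{cell} of level $n$ is a dyadic square of side $2^{-n}$, multiplied when $D=4$ by a dyadic time interval of length $4^{-n}$. Its volume is $2^{-Dn}$. We use three properties.
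\begin{enumerate}[(a)]
\item $\cR_n=\frac{n\log2}{4\pi}+O(1)$.
\item $\E|X_n(x)-X_n(y)|^2\lesssim1$ when $x$ and $y$ lie in the same cell of level $n$.
\item $\E|\int g\,X_{n-1,n}|^2\lesssim2^{-Dn}\norm g_{L^2}^2$.
\end{enumerate}
Property (a) is the asymptotics of $\sum_{|\nu|\le2^n}(2\lambda_\nu)^{-1}$. When $D=4$, the cutoff in $\omega$ changes this sum by $O(4^n\cdot4^{-n})$. For (b), the spatial contribution is at most a constant times $4^{-n}\sum_{|\nu|\le2^n}|\nu|^2/\lambda_\nu\lesssim1$. By \eqref{eq:spectral}, the temporal one is at most a constant times $16^{-n}\sum_{|\nu|\le2^n}4^n\lesssim1$. Property (c) holds because the spectral density is $O(2^{-Dn})$ outside $\Gamma_{n-1}$.

All bounds below are uniform for $\gamma$ in bounded sets. From (a) we get
\begin{equation}\label{eq:onepoint}
\norm{M_n(\gamma,x)}_{L^p(\P)}=e^{4\pi s_p(\gamma)\cR_n}\lesssim2^{ns_p(\gamma)}.
\end{equation}

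\begin{lemma}\label{lem:increment}
Let $1<p\le2$ and $\phi\in C_c(S;\C)$. Put $[\phi]_n^p=\sum_I|I|\sup_I|\phi|^p$, where $I$ runs over the cells of level $n$. Then, for $n\ge2$,
\[
\Big\lVert\int\phi\,(M_n-M_{n-1})(\gamma)\Big\rVert_{L^p(\P)}\lesssim2^{n(s_p(\gamma)-D/p')}[\phi]_n.
\]
\end{lemma}
\begin{proof}
We use the rotation argument of Maurey and Pisier \cite{Pis86}. Condition on $X_{n-1}$ and regard $\int\phi M_n$ as a function $G(W)$ of $W=X_{n-1,n}$. Its conditional mean is $\int\phi M_{n-1}$. Let $W'$ be an independent copy of $W$ and put $W_u=W\sin u+W'\cos u$. Then $(W_u,\partial_uW_u)$ has the law of $(W,W')$, and
\[
G(W)-G(W')=\int_0^{\pi/2}dG(W_u)[\partial_uW_u]\,du,\qquad dG(W)[W']=\gamma\int\phi M_nW'.
\]
By Jensen's inequality, (c) and $p\le2$,
\begin{align*}
\E\Big|\int\phi(M_n-M_{n-1})\Big|^p&\lesssim\E\Big|\int\phi M_nW'\Big|^p\lesssim2^{-Dnp/2}\,\E\norm{\phi M_n}_{L^2}^p\\
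&\le2^{-Dnp/2}\sum_I\sup_I|\phi|^p\;\E\norm{M_n}^p_{L^2(I)}.
\end{align*}

Fix a cell $I$ and a point $x_I\in I$. Put $a=\Re\gamma$ and $V(x)=X_n(x)-X_n(x_I)$, so that $|M_n(x)|=|M_n(x_I)|e^{aV(x)}$. Let $\tilde\P$ be the probability measure with density proportional to $|M_n(x_I)|^p$. Under $\tilde\P$, the variable $V(x)$ is Gaussian with variance $v=\E[V(x)^2]$ and mean $-pav/2$, and $v\lesssim1$ on $I$ by (b). Jensen's inequality and \eqref{eq:onepoint} give
\[
\E\norm{M_n}_{L^2(I)}^p\le\E|M_n(x_I)|^p\Big(\int_I\tilde\E[e^{2aV(x)}]\,dx\Big)^{p/2}\lesssim2^{nps_p(\gamma)}2^{-Dnp/2}.
\]
Since $\sum_I\sup_I|\phi|^p=2^{Dn}[\phi]_n^p$, the claim follows.
\end{proof}

\begin{proposition}\label{prop:exist}
In each case of Theorem \ref{thm:gmc-concrete}, there is $M$ satisfying \eqref{eq:conv}.
\end{proposition}
\begin{proof}
It suffices to show that, for each seminorm, $\E\norm{M_n(\gamma)-M_{n-1}(\gamma)}$ decays geometrically, uniformly for $\gamma$ near any given point of $U$. Cauchy's formula on small circles then gives the same decay with a supremum over compact sets inside the expectation. We first note that
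\begin{equation}\label{eq:eye}
\Lambda_D=\bigcup_{1<p\le2}\{\gamma\mid s_p(\gamma)<D/p'\}.
\end{equation}
Indeed, for $\gamma=\sqrt{4\pi}(a+ib)$ the condition reads $b^2<(p-1)(2D/p-a^2)$. The supremum of the right-hand side over $p\in(1,2]$ equals $D-a^2$ for $|a|\le\sqrt{D/2}$, equals $(\sqrt{2D}-|a|)^2$ for $\sqrt{D/2}\le|a|<\sqrt{2D}$, and equals $0$ otherwise.

Consider case (ii). The kernel $\eta_j$ of $\Delta_j$ satisfies $|\eta_j(x)|\lesssim4^j(1+2^j|x|)^{-3}$ on $\T^2$. Hence $\norm{\eta_j}_{L^1}\lesssim1$, and $[\eta_j(x-\cdot)]_n\lesssim2^{2j/p'}$ for $n\ge j$. Using Lemma \ref{lem:increment} for $n>j$ and \eqref{eq:onepoint} for $n\le j$, we get
\[
\norm{\Delta_j(M_n-M_{n-1})(\gamma)}_{L^p(\P\otimes dx)}\lesssim2^{ns_p(\gamma)}2^{-2(n-j)_+/p'}.
\]
We multiply by $2^{-js}$ and sum over $j$. Since $0<s<2/p'$, this yields
\[
\E\norm{M_n(\gamma)-M_{n-1}(\gamma)}_{\B^{-s}_{p,p}}\lesssim2^{-n(s-s_p(\gamma))},
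\]
as required.

Case (i) follows from case (ii). The sets $U_{p,s}$ cover $\Lambda_2$ by \eqref{eq:eye}, and $\B^{-s}_{p,p}\subset\cC^{-s-2/p}\subset\cC^{-2}$.

In case (iii), let $\gamma\in\Lambda_4$ and choose $p$ by \eqref{eq:eye}. For $\chi\in C_c^\infty(\R)$, we may compute the $\cH^{-3}$ norm of $\chi f$, up to equivalence, on a three-dimensional torus with a large time period. As $p\le2$,
\[
\norm{\chi f}^p_{\cH^{-3}}\lesssim\sum_{k\in\Z^3}(1+|k|)^{-3p}\,|\widehat{\chi f}(k)|^p.
\]
The weights are summable because $p>1$. For $f=(M_n-M_{n-1})(\gamma)$, Lemma \ref{lem:increment} bounds the $L^p(\P)$ norm of each Fourier coefficient by a constant times $2^{n(s_p(\gamma)-4/p')}$, uniformly in $k$. This completes the proof.
\end{proof}

\end{document}
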